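\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Short Proof of Kadeishvili's Theorem on the Differentials of a Fibre Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For a fibre bundle $F\to E\to B$ with highly connected structure group
$G$, the first differentials of the spectral sequence are products with
characteristic classes (Fadell and Hurewicz \cite{FH}, Shih \cite{Shih}).
Kadeishvili's theorem \cite{K76} extends this to all differentials. They
are obtained by substituting one cochain $h_0\in C^*(B,H_*(G))$ into
higher operations on $H_*(G)$ and $H_*(F)$, which are constructed from the
group and its action alone.

We work over any commutative ring with unit for which $H_*(G)$ and
$H_*(F)$ are free, and we keep the signs. Over $Z_2$ our formulas become
those of \cite{K76}.

This note gives a short and complete proof of the theorem, which is stated
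in \cite{K76} without proof. The argument published in \cite{K80} (see also
\cite[\S8.3]{K23}) takes the twisting cochain $\sigma:C_*(B)\to C_*(G)$
supplied by Brown's theorem \cite{Brown}, and alters it by an infinite
product of gauge transformations until it comes from homology. One can also
transfer Brown's cochain by the perturbation lemma for coalgebras
\cite{HK}. We need neither Brown's theorem, nor gauge transformations, nor
the perturbation lemma. We build $\sigma$ from the bundle, one simplex at a
time. Each new value may be changed by any boundary, and we use this freedom
to arrange $\phi\sigma=0$, where $\phi$ is the homotopy that defines the
operations. Then $h_0$ is just the projection of $\sigma$ to homology. From
topology we use only the shuffle product and the triviality of a bundle over
a simplex.

\vspace{5mm}
Several ingredients are borrowed. Formula (\ref{t}) goes back to Chen,
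Gugenheim and Merkulov; see \cite{Mer}, and see \cite{Hue} for its history
and its relation to Kadeishvili's construction. Lemma 1 is therefore known.
We prove it by a fixed point equation for the error term, as Getzler
\cite{Get} does for $L_\infty$-algebras. The condition $\phi\sigma=0$ is
Kuranishi's gauge, and it is known that a twisting element in this gauge is
determined by its projection \cite{Kur}, \cite{Get}. The induction in Lemma
2 is modelled on Berikashvili's equation (\ref{pred}), and resembles the
construction of the Barraud--Cornea cocycle in Morse theory \cite{BDHO}.
What we add is that the gauge can be imposed during this induction, after
which the theorem follows by substitution.

\vspace{5mm}
Let $G$ be a topological group, $\xi:X\to B$ a principal $G$-bundle, $F$ a
left $G$-space, and $\eta:E=X\times_GF\to B$ the associated bundle. The
shuffle product of singular chains is a natural and associative chain map.
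It makes $C_*(G)$ a differential algebra and $C_*(F)$ a module over it. We
treat them together as one differential algebra $C=C_*(G)\oplus C_*(F)$, in
which a product is zero if its left factor lies in $C_*(F)$. Its homology is
$H=H_*(G)\oplus H_*(F)$.

Simplices of $B$ are singular simplices; for a polyhedron one may equally use
an ordered triangulation. For a simplex $b$ let $X_b$ and $E_b$ be the total
spaces of the bundles induced over it. They contain the corresponding spaces
for the faces of $b$. The shuffle product gives pairings
$$
C_*(X_b)\otimes C_*(G)\to C_*(X_b),\qquad C_*(X_b)\otimes C_*(F)\to C_*(E_b),
$$
with $(c\cdot a)\cdot y=c\cdot(a\cdot y)$ for $a\in C_*(G)$ and $y$ in
$C_*(G)$ or $C_*(F)$.

Over each vertex $v$ choose a point $o_v\in X_v$. It identifies $X_v$ with
$G$ and $E_v$ with $F$. The twisting cochains of \cite{K76} have constant
coefficients and begin in dimension $2$, which presupposes that the local
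system $H_*(X_v)$ is trivial. Its triviality in degree $0$ lets us choose
the points so that, for every edge $b$, the two chosen points lie in the same
path component of $X_b$. If $G$ is path connected, any choice will do. We use
this property only to make the component $h_0^1$ vanish.

\vspace{5mm}
Let $T$ be the module spanned by the {\it words} (tensors)
$[a_1|\dots|a_n]$, $n\ge0$, whose letters lie in $H_*(G)$, except that the
last may lie in $H_*(F)$. Such a word has degree $\sum(|a_i|+1)$. Let
$\iota:T\to H$ send $[a]$ to $a$ and words of other lengths to zero.

A {\it cut} of a word $w$ is a decomposition $w=w'w''$, with empty pieces
allowed. A cut of an $n$-simplex $b$ is a pair of faces $b'=b_{0\dots i}$,
$b''=b_{i\dots n}$, where $0\le i\le n$. For homogeneous linear maps on
$C_*(B)$ or on $T$ whose values can be multiplied, put
$$
(e_1\smile e_2)(c)=\sum(-1)^{|e_2||c'|}\,e_1(c')\cdot e_2(c''),
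$$
where the sum is over the cuts of $c$ and $|e|$ is the degree of the map $e$.
This product is associative. Juxtaposition of maps always means composition.

A {\it system of operations} is a map $m:T\to H$ of degree $-2$ which
vanishes on words of length less than $2$, equals $\iota\smile\iota$ on
words of length $2$, and sends each word to the summand of $H$ containing
its last letter. Its components of length $i\ge3$ are denoted $f^i$ (with
values in $H_*(G)$) and $\bar f^i$ (with values in $H_*(F)$). Thus $m$
amounts to the pair $f=f^3+f^4+\dots$, $\bar f=\bar f^3+\bar f^4+\dots$. It
defines an operator on $T$,
$$
\partial w=-\sum_{w=w'w''w'''}(-1)^{|w'|}\,w'\,[m(w'')]\,w''',
\qquad\text{so that}\quad\iota\partial=-m .
$$
A cut passes either to the left or to the right of the new letter. Hence
$\partial$ is a coderivation, as is the boundary $\partial$ of $C_*(B)$. For
maps from $C_*(B)$ or $T$ to a complex with differential $d$, the operator
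$$
De=de-(-1)^{|e|}e\partial
$$
is therefore a derivation of $\smile$, and $DDe=-e\partial\partial$. On $B$
we have $DD=0$, and we write $\delta$ for $D$ when $d=0$. These rules also
hold for cochains whose value on $b$ lies in $C_*(X_b)$ or in
$\mathrm{Hom}(H_*(F),C_*(E_b))$, since the values on the faces of $b$ then
lie in the same complex.

\vspace{5mm}
Let $h_0=h_0^2+h_0^3+\dots$, where $h_0^i\in C^i(B,H_{i-1}(G))$. The cochain
$[h_0]:b\mapsto[h_0(b)]$ has degree $0$. Multiplying words by concatenation,
put
$$
\Theta=1+[h_0]+[h_0]\smile[h_0]+\dots,\qquad
\bar\Theta(b)x=(-1)^{|b|}\,\Theta(b)[x]\quad(x\in H_*(F)).
$$
Here $1$ sends each vertex to the empty word, and the sum is finite on each
simplex. The cochain $\bar\Theta$ has degree $1$ and takes values in
$\mathrm{Hom}(H_*(F),T)$. Composition with $\Theta$ or $\bar\Theta$ is
substitution of $h_0$: in \cite{K76} the cochains $f^i\Theta$ and
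$\bar f^i\bar\Theta$ are written $(\mu f^i)(h_0,\dots,h_0)$ and
$x\mapsto(\bar\mu\bar f^i)(h_0,\dots,h_0,x)$.

Cutting the words of $\Theta(b)$ in all ways gives
$\sum\Theta(b')\otimes\Theta(b'')$. So, for maps $e_1,e_2$ on $T$ that
vanish on the empty word,
\begin{equation}\label{subst}
(e_1\smile e_2)\Theta=e_1\Theta\smile e_2\Theta,\qquad
(e_1\smile e_2)\bar\Theta=e_1\Theta\smile e_2\bar\Theta .
\end{equation}

The set $\bar L$ consists of the triples $(f,h_0,\bar f)$ such that
\begin{equation}\label{L}
m\partial=0,\qquad \delta h_0+m\Theta=0 .
\end{equation}
Over $Z_2$ these are the conditions of \cite{K76}. Indeed, in $m\partial$
the terms with two binary operations cancel by associativity, and those with
exactly one form the Hochschild coboundary. So the first equation says that
the coboundary of $f$ is $f\smile_1f$ and that $\bar f$ satisfies condition
(1) of \cite{K76}. The second says that
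$\delta h_0=h_0\smile h_0+\sum_i(\mu f^i)(h_0,\dots,h_0)$.

\vspace{5mm}
{\bf Definition of the predifferential} (Berikashvili \cite{Ber}; see
\cite[\S\S2--3]{San} for an account in English). A {\it twisting cochain} is
a cochain $h=h^2+h^3+\dots$ of degree $-1$, with
$h^r\in C^r(B,\mathrm{Hom}(H_*(F),H_*(F)))$, such that
$\delta h+h\smile h=0$. The set $D(B,H_*(F))$ consists of the classes of
twisting cochains under $h\sim q^{-1}\smile(h\smile q+\delta q)$, where
$q=1+q^1+\dots$ has degree $0$. The {\it predifferential} of $\eta$ is the
class of any twisting cochain $h$ for which the equation
\begin{equation}\label{pred}
D\kappa=\kappa\smile h,\qquad \kappa(b)\in\mathrm{Hom}(H_*(F),C_*(E_b)),
\end{equation}
has a solution $\kappa$ of degree $0$ such that, at every vertex $v$, the map
$\kappa(v)$ chooses a cycle in each class of $H_*(F)=H_*(E_v)$. This class
determines all the differentials of the spectral sequence.

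\vspace{5mm}
{\bf Definition of the maps $\alpha$ and $\beta$.} For a triple in $\bar L$,
let $\beta(f,h_0,\bar f)\in D(B,H_*(F))$ be the class of
$\bar h=m\bar\Theta$, that is, of
$$
\bar h(x)=h_0\cdot x+\sum_{i\ge3}(\bar\mu\bar f^i)(h_0,\dots,h_0,x).
$$
Taking $F=G$ and $\bar f=f$ defines
$\alpha(f,h_0)=\beta(f,h_0,f)\in D(B,H_*(G))$.

Let us check that $\bar h$ is a twisting cochain. The Leibniz rule and
(\ref{L}) give
$$
\Theta\partial=\Theta\smile[h_0\partial]\smile\Theta
=-\,\Theta\smile[m\Theta]\smile\Theta=\partial\Theta .
$$
So in $\partial(\Theta(b)[x])$ the terms where $m$ does not involve $x$ add
up to $\Theta(\partial b)[x]$. The other terms add up to
$-\sum(-1)^{|b'|}\Theta(b')\,[m(\Theta(b'')[x])]$. Multiplying by
$(-1)^{|b|}$, we obtain
\begin{equation}\label{theta}
\partial\bar\Theta+\bar\Theta\partial+\bar\Theta\smile\bar h=0 .
\end{equation}
Applying $m$ gives $\delta\bar h+\bar h\smile\bar h=0$.

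\vspace{5mm}
We now recall the operations that occur in the theorem. In each of the two
summands of $C$ fix any homomorphism $g$ choosing a cycle in every homology
class, and any right inverse $d^{-1}$ of $d$ defined on the boundaries. These
exist because $H$ is free. (If the $n$-cycles are projective, so are the
$n$-boundaries, which are a summand of them; then $d^{-1}$ exists in this
degree and the $(n+1)$-cycles are projective.) Let $cl$ denote the homology
class, and put
$$
\pi=1-d^{-1}d,\qquad p=cl\,\pi,\qquad\phi=d^{-1}(\pi-gp).
$$
On cycles, $\phi$ is the pair of maps called $\phi$ and $\psi$ in
\cite{K76}. From $\pi d=d$, $\pi g=g$ and $\pi d^{-1}=0$ we get
$$
d\phi+\phi d=1-gp,\qquad pg=1,\qquad
pd=0,\quad p\phi=0,\quad\phi g=0,\quad\phi\phi=0 .
$$
Hence $\phi d\phi=\phi$, and every map $e$ from $C_*(B)$ or $T$ to $C$
satisfies
\begin{equation}\label{hom}
e=gpe+D(\phi e)+\phi De,\qquad pDe=D(pe).
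\end{equation}

The two recursions of \cite{K76}, for the maps $A_i$ and $\bar A_i$, are the
components of one recursion for a map $A:T\to C$ vanishing on words of length
less than $2$:
\begin{equation}\label{rec}
A=(g\iota-\phi A)\smile(g\iota-\phi A)-\phi A\partial,\qquad m=cl\,A .
\end{equation}
On a given word, the formula for $A$ involves $A$ and $m$ only on shorter
words. So (\ref{rec}) has at most one solution. For a solution to exist, the
values of $A$ must turn out to be cycles.

\vspace{5mm}
\noindent{\bf Lemma 1.} {\it Define a map $t:T\to C$ of degree $-1$, zero on
the empty word, by induction on length, and then a system of operations $m$,
by
\begin{equation}\label{t}
t=g\iota-\phi(t\smile t),\qquad m=p(t\smile t).
\end{equation}
Then $Dt+t\smile t=0$ and $m\partial=0$. The recursion (\ref{rec}) has a
solution, and it produces this system $m$.}

\medskip
\noindent{\bf Proof.} We have $pt=\iota$ and $\phi t=0$. Put
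$R=Dt+t\smile t$. By (\ref{hom}),
$$
pR=\iota\partial+m=0,\qquad\phi R=t-g\iota+\phi(t\smile t)=0,
$$
and therefore $R=\phi DR$. The Leibniz rule gives
$$
DR=-t\partial\partial+R\smile t-t\smile R .
$$
Thus $R=\phi(R\smile t-t\smile R)$. The right side involves $R$ only on
shorter words, so $R=0$. It follows that $t\partial\partial=0$, and applying
$p$ gives $m\partial=0$.

Now put $A=t\smile t+(t-g\iota)\partial$. The equation $R=0$ reads
$A=gm-dt$, so the values of $A$ are cycles and $cl\,A=m$. Also
$\phi A=\phi(t\smile t)=g\iota-t$, which turns the definition of $A$ into
(\ref{rec}). \hfill$\square$

\vspace{5mm}
\noindent{\bf Lemma 2.} {\it One can assign to every $n$-simplex $b$ of $B$
chains $u(b)\in C_n(X_b)$ and $\sigma(b)\in C_{n-1}(G)$, with $u(v)=o_v$ on
vertices and $\sigma=0$ on vertices and edges, so that}
$$
Du=u\smile\sigma,\qquad D\sigma+\sigma\smile\sigma=0,\qquad\phi\sigma=0 .
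$$

\noindent{\bf Proof.} For any $u$ and $\sigma$ of these degrees, the errors
$P=Du-u\smile\sigma$ and $Q=D\sigma+\sigma\smile\sigma$ satisfy
$$
DP=-P\smile\sigma-u\smile Q .
$$
Both vanish on vertices for reasons of degree. Let $n\ge1$, and suppose that
$u$ and $\sigma$ have been defined, with the required properties, in
dimensions less than $n$. Take an $n$-simplex $b$ with first vertex $v$. The
map
$$
j:C_*(G)\to C_*(X_b),\qquad j(a)=o_v\cdot a,
$$
is induced by the inclusion of a fibre in $X_b\cong\Delta^n\times G$. So it
is an injective chain map with acyclic cokernel. Whatever values we give to
$u(b)$ and $\sigma(b)$, we have
\begin{equation}\label{step}
P(b)=du(b)-j\sigma(b)-z,\qquad dP(b)=-jQ(b),
\end{equation}
where the chain
$z=u(\partial b)+\sum_{0<i<n}(-1)^iu(b_{0\dots i})\cdot\sigma(b_{i\dots n})$
is already known. The second equation is the formula for $DP$ evaluated on
$b$, since $P$ and $Q$ vanish on proper faces and $\sigma$ on vertices.

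Trying the values $u(b)=0$, $\sigma(b)=0$ in (\ref{step}), we see that $dz$
lies in the image of $j$. As the cokernel is acyclic, $z=dc+ja$ for some $c$
and $a$. For $n=1$ the chain $z$ is a boundary by the choice of the points
$o_v$, and we take $a=0$. Now set
$$
u(b)=c+j\phi a,\qquad\sigma(b)=a-d\phi a .
$$
Then $\phi\sigma(b)=0$ and $P(b)=0$. By (\ref{step}) and the injectivity of
$j$, also $Q(b)=0$. \hfill$\square$

\vspace{5mm}
\noindent{\bf Theorem} (Kadeishvili \cite{K76}). {\it Let $f$ and $\bar f$
be given by (\ref{rec}), for any choice of $g$ and $d^{-1}$. Then some cochain
$h_0=h_0^2+h_0^3+\dots$, with $h_0^i\in C^i(B,H_{i-1}(G))$, completes them to
a triple $(f,h_0,\bar f)\in\bar L$ such that the predifferentials of $\xi$
and $\eta$ are $\alpha(f,h_0)$ and $\beta(f,h_0,\bar f)$ respectively.}

\medskip
\noindent{\bf Proof.} Take $t$ from Lemma 1 and $u,\sigma$ from Lemma 2, and
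put
$$
h_0=p\sigma .
$$
Since $\phi\sigma=0$ and $D\sigma=-\sigma\smile\sigma$, formula (\ref{hom})
gives
$$
\sigma=gh_0-\phi(\sigma\smile\sigma).
$$
A cochain vanishing on vertices is determined by this equation, by induction
on dimension. By (\ref{t}) and (\ref{subst}), $t\Theta$ satisfies the same
equation. Hence $\sigma=t\Theta$, and so
$$
\delta h_0=pD\sigma=-p(\sigma\smile\sigma)=-p(t\smile t)\Theta=-m\Theta .
$$
Together with $m\partial=0$, this shows that $(f,h_0,\bar f)\in\bar L$.

Put $k=t\bar\Theta$. By Lemma 1, $t\partial=-dt-t\smile t$, so (\ref{subst})
gives $t\partial\bar\Theta=-dk-\sigma\smile k$. Applying $t$ to
(\ref{theta}) therefore yields
$$
Dk+\sigma\smile k=k\smile\bar h .
$$
Consequently the cochain $\kappa=u\smile k$ satisfies
$$
D\kappa=u\smile(\sigma\smile k+Dk)=\kappa\smile\bar h .
$$
At a vertex, $\kappa(v)x=o_v\cdot g(x)$ is a cycle representing $x$. Thus
$\kappa$ solves (\ref{pred}), and the class $\beta(f,h_0,\bar f)$ of
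$\bar h$ is the predifferential of $\eta$.

Neither $f$ nor $h_0$ depends on $F$. Take $F=G$, with the same $g$ and
$d^{-1}$ in both summands of $C$. Then $\eta=\xi$ and $\bar f=f$, so
$\alpha(f,h_0)$ is the predifferential of $\xi$. \hfill$\square$

\vspace{5mm}
Shih's theorem, in the form given in \cite{K76}, follows by counting
dimensions. If $G$ is $(n-1)$-connected, then $h_0^r=0$ for $r<n$, so every
term containing $h_0$ at least twice vanishes below dimension $2n$. Hence
$\bar h^r=0$ for $r<n$. For $n\le r\le2n-2$ the component $h_0^r$ is a
cocycle by (\ref{L}), and $\bar h^r(x)=h_0^r\cdot x$.

\end{document}
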